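\documentclass{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{The `Proton Spin' Effect -- A Positivity Bound on\\ Topological Charge Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small flavour singlet axial charge of the proton has been attributed to a
suppression of $\chi'(0)$, the slope of the QCD topological susceptibility,
below its OZI value $F^2/2n_f$. A sum rule is derived which expresses the
difference between the two, in the chiral limit, as a variance. It follows that
$\chi'(0)\ge F^2/2n_f$ for any number of colours and any unsubtracted definition
of the topological density, including the gradient flow at any flow time. The
bound is saturated at large $N_c$ and fixes the sign of the chiral coupling
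$H_0$. With these definitions, the `proton spin' suppression must lie in the
proton vertex. The relation to the subtracted slope of QCD spectral sum rules,
to which the bound does not apply directly, is described, together with the
consequences for semi-inclusive DIS.
\end{abstract}

\section{Introduction}

Almost four decades after the EMC measurement of $g_1^p$ \cite{EMC}, the size of
the flavour singlet axial charge $a^0$ of the proton is no longer in serious
doubt. Polarised deep inelastic scattering (DIS) \cite{COMPASS} and lattice QCD
\cite{LIANG} both find it well below the value expected from the OZI rule. The
mechanism responsible is still debated.

One of the main proposals is that of Narison, Shore and Veneziano
\cite{SV,NSV}, reviewed by Shore in ref.~\cite{SHORE}. Their composite operator
propagator-vertex (CPV) method writes $a^0$ as a proton vertex times
$\sqrt{\chi'(0)}$. They conjecture that the vertex obeys the OZI rule, so that
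the effect is due to an anomalously small $\chi'(0)$ and is the same for all
targets. Tarasov and Venugopalan \cite{TV} have rederived the formula and
studied its mass corrections.

What is known about $\chi'(0)$ itself comes from approximations. QCD spectral
sum rules (QSSR) give a suppression \cite{NSV,NARISON}. Chiral perturbation
theory leaves the answer open, since it involves a free coupling $H_0$
\cite{LEUT}. Most recently, Bonanno \cite{B24,B26} has computed the slope in
pure gauge theory on the lattice and carried it over to QCD with a large $N_c$
relation.

In this paper we determine the sign of the OZI violation in $\chi'(0)$ in full
QCD, with no expansion in $\alpha_s$ or $1/N_c$. We show that, unless a
short-distance term is subtracted, the slope can only be \emph{enhanced}. The
inputs are positivity of the Euclidean measure, the index theorem and the
standard spectrum of QCD near the chiral limit.

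The use of measure positivity goes back to Weingarten and to Vafa and Witten
\cite{INEQ}. It has been applied to other couplings of chiral Lagrangians in
refs.~\cite{CLT,HS}. The equality of the gluonic and fermionic susceptibilities
at zero momentum is also well known \cite{GRT,L21}. The new step is to regard
this equality as the limiting case of a Cauchy--Schwarz inequality and to go to
the next order in momentum. We have not found the resulting bound in the
literature.

The conjecture is recalled in sect.~2. The bound is derived in sects.~3 and 4
and applied to the proton in sect.~5. We then compare with existing estimates
and explain what the bound does not establish. Finally, we return to target
independence and semi-inclusive DIS.

\section{The first moment of $g_1^p$ and the screening conjecture}

At leading twist, the first moment of $g_1^p$ is
\beq
\Gamma_1^p=\frac1{12}C_1^{\rm NS}\Bigl(a^3+\frac13a^8\Bigr)
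+\frac19C_1^{\rm S}\,a^0(Q^2).
\label{moment}
\eeq
The OZI rule would give $a^0=a^8\simeq0.58$, whereas COMPASS finds
$a^0(Q^2\to\infty)=0.33\pm0.03\pm0.05$ \cite{COMPASS}.

In the chiral limit, the anomaly relates $a^0$ to the topological density $Q$,
and the CPV formula \cite{SV,SHORE} is
\beq
a^0=\frac{2n_f}{2M_N}\langle p|Q|p\rangle
=\frac{2n_f}{2M_N}\sqrt{\chi'(0)}\;\Gamma_{\Phi_5pp}.
\label{cpv}
\eeq
As usual, $\langle p|Q|p\rangle$ denotes the pseudoscalar form factor at zero
momentum transfer. We work in Euclidean space, with
\beq
\chi(k^2)=\int d^4x\,e^{ikx}\langle Q(x)Q(0)\rangle,\qquad
\chi'(0)=\frac{d\chi}{dk^2}\Big|_{k=0}.
\eeq
This $\chi'(0)$ has the same sign as in ref.~\cite{SHORE}, and the opposite
sign to refs.~\cite{B24,B26}. Its OZI value is $F^2/2n_f$, where $F$ is the
chiral limit of the pion decay constant $F_\pi\simeq92\MeV$. Dividing
(\ref{cpv}) by its OZI counterpart gives
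\beq
\frac{a^0}{a^8}=\sigma\,\frac{\Gamma_{\Phi_5pp}}{\Gamma^{\rm OZI}_{\Phi_5pp}},
\qquad \sigma\equiv\frac{\sqrt{2n_f\,\chi'(0)}}{F}.
\label{ratio}
\eeq
The conjecture is that the ratio of vertices is close to 1, so that
$a^0/a^8\simeq\sigma$. The QSSR value used in ref.~\cite{SHORE},
$\sqrt{\chi'(0)}=23.2\pm2.4\MeV$, corresponds to $\sigma\simeq0.6$ and leads to
$a^0=0.35\pm0.05$.

Since $\langle Q(x)Q(0)\rangle\sim x^{-8}$ at short distances, its second moment
needs a definition. One may use a regulated density, whose correlator is
integrable as it stands, or subtract the singular terms from the correlator. We
take the first course until sect.~6. Notice that spectral positivity by itself
gives no bound on the slope, because the negative tail of the correlator and its
positive core \cite{SEILER} contribute with opposite signs.

\section{Topological densities and positivity}

Consider $SU(N_c)$ gauge theory at $\theta=0$ on a periodic lattice of spacing
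$a$ and volume $V$, writing $\int d^4x$ for $a^4\sum_x$. There are $n_f\ge2$
light flavours of mass $m>0$, and possibly some heavier ones. We use a
Ginsparg--Wilson Dirac operator \cite{GW},
\beq
\gamma_5D+D\gamma_5=aD\gamma_5D,\qquad D^\dagger=\gamma_5D\gamma_5.
\eeq
The massive operator, and the propagator which appears in contractions of the
densities $P_{fg}=\bar\psi_f\gamma_5(1-\frac12aD)\psi_g$, are
\beq
D_m=(1-\tfrac12am)D+m,\qquad S_m=(1-\tfrac12aD)D_m^{-1}.
\eeq

The operator $D$ is normal. Its non-real eigenvalues come in conjugate pairs,
whose eigenvectors are exchanged by $\gamma_5$. Its real eigenvalues are $0$ and
$2/a$, on which $D_m$ equals $m$ and $2/a$. Hence $\det D_m>0$, and the gauge
field average $\langle\cdots\rangle$ is taken with a positive measure.

Now define the fermionic topological density
\beq
Q_F(x)=m\,\tr\gamma_5S_m(x,x).
\label{QF}
\eeq
It is real, since $\gamma_5S_m$ is Hermitian. In its integral over $x$, the
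non-real modes drop out because $\gamma_5$ has no diagonal elements on them, and
the modes at $2/a$ drop out because $S_m$ vanishes there. On the zero modes
$S_m=1/m$. So, for each gauge field,
\beq
\int d^4x\,Q_F(x)=n_+-n_-\equiv\nu,
\label{index}
\eeq
where $n_\pm$ count the zero modes of each chirality.

We call $Q(x)$ an \emph{admissible} density if it is a real, gauge invariant
pseudoscalar function of the gauge field, covariant under the lattice
symmetries, whose range stays finite as $m\to0$ and whose integral is $\nu$. The
principal examples are:
\begin{itemize}
\item[(i)] $Q=-\frac12a\,\tr\gamma_5D(x,x)$, the density in the exact lattice
anomaly equation \cite{GW};
\item[(ii)] the Pauli--Villars density $Q=M\,\tr\gamma_5S_M(x,x)$, with $M$ a
fixed mass;
\item[(iii)] the gradient flow density $Q_t$ \cite{L10}, at any fixed flow time
$t>0$.
\end{itemize}
For (i) and (ii), the integral is exactly $\nu$ by the argument just given, (i)
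being the case $M=2/a$. For (iii), we use L\"uscher's result \cite{L21} that
$\langle(\int Q_t)^2\rangle=\langle\nu\int Q_t\rangle=\langle\nu^2\rangle$ in the
continuum limit. This rests on the usual renormalisation assumptions, and is all
we need. The slope defined with $Q_t$ is a finite continuum observable.

For any two of these fields, let
\beq
\chi_{AB}(k)=\int d^4x\,e^{ikx}\langle A(x)B(0)\rangle
=\frac1V\bigl\langle\tilde A(k)\tilde B(k)^*\bigr\rangle,
\label{gram}
\eeq
where the tilde denotes the Fourier transform. We write $\chi$ for $\chi_{QQ}$
and use the subscript $F$ for $Q_F$. These functions are real and even in $k$,
since $x\to-x$ is a lattice rotation. By (\ref{index}),
\beq
\chi(0)=\chi_{QF}(0)=\chi_{FF}(0).
\label{zero}
\eeq
Because the measure is positive, the last expression in (\ref{gram}) is a scalar
product. The Cauchy--Schwarz inequality therefore gives
\beq
\chi(k)\,\chi_{FF}(k)\ge\chi_{QF}(k)^2.
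\label{CS}
\eeq
Similarly, the residual density $R=Q-Q_F$ satisfies
\beq
\chi_{RR}(k)=\chi(k)-2\chi_{QF}(k)+\chi_{FF}(k)\ge0.
\label{RR}
\eeq
Both inequalities hold for every $k$, $m$, $a$ and $V$, and so survive in any
limit. By (\ref{zero}), both become equalities at $k=0$.

\section{The sum rule for $\chi'(0)$}

Take $V\to\infty$ at fixed $m>0$, and for (ii) and (iii) also $a\to0$. We assume
that these limits exist. The correlators can then be expanded in $k^2$. Since
$\chi_{RR}$ is non-negative and vanishes at $k=0$, its slope is non-negative:
\beq
r^2\equiv\chi'_{RR}(0)
=\lim_{k\to0}\,\lim_{V\to\infty}\frac{\langle|\tilde R(k)|^2\rangle}{Vk^2}\ge0.
\label{rdef}
\eeq
From (\ref{RR}),
\beq
\chi'(0)=r^2+2\chi'_{QF}(0)-\chi'_{FF}(0).
\label{slopes}
\eeq

To evaluate the last two terms, we express them through ordinary meson
correlators. Let $P^0=\sum_fP_{ff}$, summed over the light flavours, and define
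\begin{align}
G_\pi(k^2)&=-\int d^4x\,e^{ikx}\langle P_{ud}(x)P_{du}(0)\rangle,\nonumber\\
G_0(k^2)&=-\frac1{n_f}\int d^4x\,e^{ikx}\langle P^0(x)P^0(0)\rangle,\\
c(k^2)&=-\frac1{n_f}\int d^4x\,e^{ikx}\langle Q(x)P^0(0)\rangle.\nonumber
\end{align}
The self-contraction of $P^0$ is $-n_fQ_F/m$, while the quark-line connected
contraction in $G_0$ is just $G_\pi$. Wick's theorem therefore gives the exact
relations
\beq
\chi_{QF}=m\,c,\qquad \chi_{FF}=\frac{m^2}{n_f}\,(G_\pi-G_0).
\label{wick}
\eeq

The essential point is that $\chi_{FF}$ contains the pion pole. Its residue is
fixed by the non-singlet Ward identity,
$2m|\langle0|P_{ud}|\pi\rangle|=\sqrt2F_\pi m_\pi^2$. We may thus write
\beq
\chi_{FF}(k^2)=\frac{F_\pi^2}{2n_f}\,\frac{m_\pi^4}{k^2+m_\pi^2}
+\frac{m^2}{n_f}\,h(k^2),
\label{pole}
\eeq
where $h$ is $G_\pi-G_0$ with the pole removed. (The leading short-distance
singularities of $G_\pi$ and $G_0$ are equal and cancel in $h$.) Substituting in
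(\ref{slopes}), we obtain a sum rule valid at any quark mass:
\beq
\chi'(0)=\frac{F_\pi^2}{2n_f}+r^2+2m\,c'(0)-\frac{m^2}{n_f}\,h'(0).
\label{exact}
\eeq

We now make our one dynamical assumption, which also underlies (\ref{cpv}). It is
that chiral symmetry is realised in the standard way: as $m\to0$, $F_\pi\to F>0$
and $m_\pi^2/2m\to B>0$, and the multiplet of pions contains the only particles
which become massless. In particular, there is no singlet Goldstone boson.

The singlets $Q$ and $P^0$ cannot create one pion, and no pseudoscalar density
can create two. The lightest states contributing to $c$ and $h$ therefore
contain three pions. Their low-energy amplitudes are bounded and their phase
space is $O(s)$, so they contribute at most
$\int_{9m_\pi^2}ds\,s/(s+k^2)^2$ to a first derivative. The precise form in which
we use the assumption is thus that, for small $k$ and $m$,
\beq
c,\;h=O(1),\qquad c',\;h'=O\bigl(\ln(k^2+m_\pi^2)\bigr).
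\label{spectrum}
\eeq
This is where the finite range of $Q$ matters. The density $Q_F$ has range
$1/m_\pi$ and is not itself admissible.

The last two terms in (\ref{exact}) are then at most $O(m\ln m)$. Our main result
is that, for every admissible density,
\beq
\chi'(0)=\frac{F^2}{2n_f}+r^2\;\ge\;\frac{F^2}{2n_f}\qquad(m\to0).
\label{main}
\eeq

The bound does not depend on the order of the limits $k\to0$ and $m\to0$. If we
let $m\to0$ first, (\ref{zero}), (\ref{pole}) and (\ref{spectrum}) give
\beq
c(k^2)=\frac{F^2B}{n_f}+O(k^2\ln k^2),\qquad
\frac{\chi_{FF}}{m^2}=\frac{2F^2B^2}{n_f\,k^2}+O(1).
\eeq
The factors of $m$ cancel in (\ref{CS}), leaving
\beq
\chi(k^2)\ge\frac{F^2}{2n_f}\,k^2\,\bigl[1+O(k^2\ln k^2)\bigr]
\label{massless}
\eeq
in the massless theory.

Nor can the coefficient be increased by any factor independent of $N_c$. At
leading order in $1/N_c$, with $m\to0$ and $k^2\sim m_{\eta'}^2$, the effective
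Lagrangian of ref.~\cite{WV} gives
\begin{align}
\chi&=\frac{F^2}{2n_f}\,\frac{m_{\eta'}^2k^2}{k^2+m_{\eta'}^2},\qquad
c=\frac{F^2B}{n_f}\,\frac{m_{\eta'}^2}{k^2+m_{\eta'}^2},\nonumber\\
\frac{\chi_{FF}}{m^2}&=\frac{2F^2B^2}{n_f}
\Bigl(\frac1{k^2}-\frac1{k^2+m_{\eta'}^2}\Bigr).
\end{align}
These saturate (\ref{CS}) identically in $k$. The Witten--Veneziano solution is
thus the extremal case of the inequality.

It may help to recall the picture of the vacuum as a plasma in which
topological charge is Debye screened \cite{SHV}. In a conducting plasma, the
second moment of the charge correlator is fixed by the Stillinger--Lovett
condition \cite{SL}. The term $F^2/2n_f$ plays the same role here, and $r^2$
measures the additional fluctuations of neutral dipoles. In this language,
perfect screening gives the OZI value and not a smaller one.

\section{The CPV decomposition revisited}

Now set $n_f=3$. For a given admissible density, define $a^0$ and the vertex by
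(\ref{cpv}). For the gradient flow this is simply a choice of renormalisation
scheme for $a^0$, at a scale of order $1/\sqrt{8t}$. As $t\to0$, $Q_t$ tends to
the RG invariant density \cite{L21} and $a^0$ tends to $a^0(Q^2\to\infty)$.

Eq.~(\ref{main}) says that $\sigma\ge1$. From (\ref{ratio}),
\beq
\Bigl|\frac{\Gamma_{\Phi_5pp}}{\Gamma^{\rm OZI}_{\Phi_5pp}}\Bigr|
\le\Bigl|\frac{a^0}{a^8}\Bigr|.
\label{vertex}
\eeq
If the vertex obeyed the OZI rule, we would have $a^0\ge a^8$. For admissible
densities, the screening conjecture therefore predicts an OZI violation of the
wrong sign. If, as in ref.~\cite{SHORE}, we take the measured charges to
approximate the chiral limit, the vertex is at most about $0.6$ of its OZI value.

The reason is that the two OZI violations are respectively linear and quadratic
in the same density $R$. The divergence of the axial current of flavour $f$ is
$J_f=2(mP_{ff}+Q)$. The charges $a^0$ and $a^8$ are obtained from $J_u+J_d+J_s$
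and $J_u+J_d-2J_s$, so their difference comes from $3J_s$. In a hadron with no
strange valence quarks, $P_{ss}$ can only contract with itself, which turns $J_s$
into $2R$. This is the disconnected Ward identity used on the lattice in
ref.~\cite{GONG}. Together with (\ref{main}), it gives the pair of relations
\beq
a^0-a^8=\frac{2n_f}{2M_N}\langle p|R|p\rangle,\qquad
\chi'(0)-\frac{F^2}{2n_f}=\chi'_{RR}(0),
\label{pair}
\eeq
where $m\to0$ is taken last. The first may have either sign. The second is a
variance.

In fact, an OZI violation in $a^0$ forces $r$ to be non-zero. Let $G(x)$ be the
propagator, in a fixed gauge field, of a proton polarised along the 3-axis, from
$x$ to a point a Euclidean time $T$ later. Apply the Cauchy--Schwarz inequality
to $R$ and $G-\langle G\rangle$ at momentum $k$ along the 3-axis. Dividing by
$k^2$ and letting $k\to0$ at fixed $m>0$, we find
\beq
r^2\int d^4x\,\langle G(x)^*G(0)\rangle_{\rm conn}\;\ge\;
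\Bigl|\int d^4x\;x_3\,\langle R(x)G(0)\rangle\Bigr|^2 .
\label{strict}
\eeq
The integral on the left is finite at fixed $T$. The one on the right is a summed
three-point function of $J_s/2$. At large $T$ it is dominated by a proton at
rest, and its modulus is $\frac16|a^0-a^8|\,T\,|\langle G\rangle|\,[1+o(1)]$.
Hence $r>0$ at any quark mass for which $a^0\ne a^8$.

\section{Comparison with QSSR, chiral and lattice results}

For three light flavours with arbitrary mass ratios, lowest order chiral
perturbation theory gives \cite{LEUT}, in the normalisation of ref.~\cite{B26},
\beq
\chi'(0)=\frac{F^2}{2}\,\frac{\sum_fm_f^{-2}}{\bigl(\sum_fm_f^{-1}\bigr)^2}
+\frac{H_0}{6}.
\label{chpt}
\eeq
The coupling $H_0$ is independent of the masses, but depends on the definition of
$Q$ and is not constrained by chiral symmetry. Comparing with (\ref{main}) at
equal masses, we find for every admissible density
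\beq
H_0=6\lim_{m\to0}r^2\ge0.
\eeq
The first term in (\ref{chpt}) is therefore a lower bound for all mass ratios, at
this order. With the three-flavour value $F=80.3(6.0)\MeV$ \cite{FLAG}, the bound
on $\sqrt{\chi'(0)}$ is $32.8(2.4)\MeV$ for equal masses. For $m_u/m_d=0.47$ and
$m_u/m_s=0.023$ it is $0.52F\simeq42\MeV$.

Refs.~\cite{B24,B26} use the large $N_c$ relation
$\chi'(0)\simeq F^2/2n_f+\chi'_{\rm YM}(0)$. The pure gauge slope is found to be
negative in our convention: $-[17.1(2.1)\MeV]^2$ by extrapolating smoothed data
\cite{B24}, and $-[20.9(2.4)\MeV]^2$ with a short-distance subtraction
\cite{B26}. Taken at face value this means $H_0<0$. However, $\chi'_{\rm YM}(0)$
is $O(N_c^0)$, the same order as the omitted corrections to the $\eta'$ pole
term. Eq.~(\ref{main}) shows that, at any fixed flow time, the corrections to
this relation must at least cancel a negative pure gauge slope.

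The QSSR values, $23.2\pm2.4\MeV$ \cite{SHORE} and more recently
$24.3\pm3.4\MeV$ \cite{NARISON}, lie below the bound. They refer, however, to a
\emph{subtracted} slope $\chi'_{\rm sub}(0)$, from which the quadratic divergence
has been discarded, and subtraction need not preserve positivity. To see the size
of the term involved, take $Q=(\alpha_s/4\pi)\,\epsilon_{\mu\nu\rho\sigma}
\partial_\mu A^a_\nu\partial_\rho A^a_\sigma$ at lowest order. Each flowed gluon
propagator carries a factor $e^{-2tp^2}$, so for $N_c=3$
\beq
\chi(k^2)=8\Bigl(\frac{\alpha_s}{2\pi}\Bigr)^2\int\frac{d^4p}{(2\pi)^4}\,
\frac{p^2k^2-(p\cdot k)^2}{p^2(k-p)^2}\,e^{-2t[p^2+(k-p)^2]}.
\eeq
The numerator averages to $\frac34p^2k^2$, and hence
\beq
\chi'(0)=\frac{3\alpha_s^2}{32\pi^4}\int_0^\infty dp^2\,f(p^2),\qquad
f(p^2)=e^{-4tp^2}.
\label{pert}
\eeq
The small flow time expansion of the full slope is then
\beq
\chi'_t(0)=\frac{3\alpha_s^2}{128\pi^4\,t}\,[1+O(\alpha_s)]
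+\chi'_{\rm sub}(0)\,[1+O(\alpha_s)]+O(t),
\label{sftx}
\eeq
at the scale $\mu=1/\sqrt{8t}$. A leading order $1/t$ term of this kind is already
subtracted in ref.~\cite{B26}.

By (\ref{main}), any deficit of the second term in (\ref{sftx}) below $F^2/6$
must be made up by the other terms, at every $t$. At $\mu=1\GeV$, with
$\alpha_s\simeq0.45$, the leading term is about $(20\MeV)^2$. The QSSR deficit is
between $(23\MeV)^2$ and $(30\MeV)^2$ for $F$ between 80 and $92\MeV$. Higher
orders could well bridge this gap, so we do \emph{not} claim to exclude the QSSR
number. What follows is that a value below $F^2/6$ can arise only through the
subtraction.

The subtracted slope, moreover, is sensitive to physics which has no bearing on
the proton. A quark of mass $m_h$ first enters (\ref{pert}) through the gluon
self-energy. At $t=0$ and $p^2\gg m_h^2$, it adds to $f$ the term
$(\alpha_s/3\pi)[\ln(p^2/\mu^2)-\frac53+6m_h^2/p^2+\ldots]$. The $1/p^2$ piece
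gives a logarithm which survives minimal subtraction,
\beq
\delta\chi'_{\rm sub}(0)=\frac{3\alpha_s^3}{16\pi^5}\,m_h^2
\Bigl[\ln\frac{\mu^2}{m_h^2}+{\rm const}\Bigr].
\eeq
For the top quark the prefactor is about $(140\MeV)^2$, whereas $a^0$ changes only
by a factor $1+O(\alpha_s^2)$. So $a^0/a^8=\sigma$ cannot be a general property of
QCD in the subtracted scheme either. It could still hold numerically in the theory
with exactly three flavours, and our argument does not decide this.

\section{Target independence and semi-inclusive DIS}

Shore and Veneziano \cite{SV2,SHORE} proposed to test the screening mechanism
through the target independence of $s=(C_1^{\rm S}/C_1^{\rm NS})\,a^0/a^8$. For
example, $a^3=\pm a^8$ for the $\Delta^{++}$ and $\Delta^-$, so that
(\ref{moment}) gives
\beq
\frac{\Gamma_1^{\Delta^{++}}}{\Gamma_1^{\Delta^-}}
=\frac{2s_\Delta+2}{2s_\Delta-1}.
\label{delta}
\eeq
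Their prediction is $s_\Delta=s_N$, to be tested in the target fragmentation
region.

Since (\ref{vertex}) places the suppression in the vertex, the factorisation
(\ref{cpv}) no longer gives a reason for target independence. For the $\Delta$,
however, another reason is supplied by the large $N_c$ analysis of Dashen, Jenkins
and Manohar \cite{DJM}. On the non-strange ground state baryons, an isoscalar
axial current has the expansion $J^i(b_1+b_3J^2/N_c^2+\ldots)$, where $J^i$ is the
baryon spin. The coefficients are $O(1)$ for $a^8$, and $O(1/N_c)$ for the quark
loop contribution $a^0-a^8$. Taking the ratio,
\beq
\Bigl(\frac{a^0}{a^8}\Bigr)_{\!N}-1=O(1/N_c),\qquad
\Bigl(\frac{a^0}{a^8}\Bigr)_{\!\Delta}-\Bigl(\frac{a^0}{a^8}\Bigr)_{\!N}
=O(1/N_c^3).
\eeq
Approximate equality of $s_\Delta$ and $s_N$ is thus expected whatever the value
of $\chi'(0)$. Observing it through (\ref{delta}) would not be evidence for a
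suppressed slope.

A more direct test is available on the lattice. With dynamical quarks, the
continuum slope $\chi'_t(0)$ at any fixed flow time must extrapolate to at least
$F^2/2n_f$ in the chiral limit. The excess can be measured independently from
(\ref{rdef}), and (\ref{CS}) provides an exact check on each ensemble.

\begin{thebibliography}{99}
\bibitem{EMC} J. Ashman et al., Phys. Lett. B206 (1988) 364.
\bibitem{COMPASS} V.Yu. Alexakhin et al., Phys. Lett. B647 (2007) 8.
\bibitem{LIANG} J. Liang, Y.-B. Yang, T. Draper, M. Gong and K.-F. Liu,
arXiv:1806.08366.
\bibitem{SV} G.M. Shore and G. Veneziano, Phys. Lett. B244 (1990) 75;
Nucl. Phys. B381 (1992) 23.
\bibitem{NSV} S. Narison, G.M. Shore and G. Veneziano, Nucl. Phys. B433 (1995)
209; Nucl. Phys. B546 (1999) 235.
\bibitem{SHORE} G.M. Shore, \emph{The `Proton Spin' Effect -- Theoretical Status
'97}, hep-ph/9710367.
\bibitem{TV} A. Tarasov and R. Venugopalan, Phys. Rev. D105 (2022) 014020;
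Phys. Rev. D111 (2025) 074027.
\bibitem{NARISON} S. Narison, Nucl. Phys. A1020 (2022) 122393.
\bibitem{LEUT} H. Leutwyler, \emph{Chiral dynamics}, hep-ph/0008124;
J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.
\bibitem{B24} C. Bonanno, JHEP 01 (2024) 116.
\bibitem{B26} C. Bonanno, arXiv:2606.29885.
\bibitem{INEQ} D. Weingarten, Phys. Rev. Lett. 51 (1983) 1830;
C. Vafa and E. Witten, Nucl. Phys. B234 (1984) 173.
\bibitem{CLT} J. Comellas, J.I. Latorre and J. Taron, hep-ph/9507258.
\bibitem{HS} M.T. Hansen and S.R. Sharpe, Phys. Rev. D85 (2012) 014503.
\bibitem{GRT} L. Giusti, G.C. Rossi and M. Testa, Phys. Lett. B587 (2004) 157;
M. L\"uscher, Phys. Lett. B593 (2004) 296.
\bibitem{L21} M. L\"uscher, arXiv:2109.07965.
\bibitem{SEILER} E. Seiler, Phys. Lett. B525 (2002) 355.
\bibitem{GW} P.H. Ginsparg and K.G. Wilson, Phys. Rev. D25 (1982) 2649;
H. Neuberger, Phys. Lett. B417 (1998) 141;
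P. Hasenfratz, V. Laliena and F. Niedermayer, Phys. Lett. B427 (1998) 125;
M. L\"uscher, Phys. Lett. B428 (1998) 342.
\bibitem{L10} M. L\"uscher, JHEP 08 (2010) 071.
\bibitem{WV} E. Witten, Nucl. Phys. B156 (1979) 269;
G. Veneziano, Nucl. Phys. B159 (1979) 213;
P. Di Vecchia and G. Veneziano, Nucl. Phys. B171 (1980) 253.
\bibitem{SHV} E.V. Shuryak and J.J.M. Verbaarschot, hep-lat/9409020.
\bibitem{SL} F.H. Stillinger and R. Lovett, J. Chem. Phys. 49 (1968) 1991.
\bibitem{GONG} M. Gong et al., arXiv:1511.03671.
\bibitem{FLAG} Y. Aoki et al., Eur. Phys. J. C82 (2022) 869.
\bibitem{SV2} G.M. Shore and G. Veneziano, Nucl. Phys. B516 (1998) 333.
\bibitem{DJM} R.F. Dashen, E. Jenkins and A.V. Manohar, Phys. Rev. D51 (1995)
3697.
\end{thebibliography}

\end{document}
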